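\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The catenoid estimate via level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the catenoid estimate of Ketover, Marques and Neves. The sweepout consists of the level sets of one explicit function, with their creases rounded, and a single inequality bounds the areas of all the slices. The proof gives the optimal constant, respects symmetries, and works in higher dimensions.
\end{abstract}
\maketitle

\section{Introduction}
A min-max procedure may fail to find a new minimal surface because it returns a known one, $\Sigma$, with multiplicity. One can exclude this by exhibiting a sweepout whose areas all stay below $2|\Sigma|$. The catenoid estimate of Ketover--Marques--Neves \cite[Theorem 2.4]{KMN} supplies the delicate part of such a sweepout when $\Sigma$ is unstable. It joins two parallel copies of $\Sigma$ by necks and widens the necks until only a graph is left, without the area ever reaching $2|\Sigma|$. The estimate has become a standard tool (see for instance \cite{HK,MN}).

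Here we show that the whole deformation can be written in one line. Let $\Sigma$ be a closed embedded surface with unit normal $N$ in a Riemannian three-manifold $M$, and let $\phi>0$ be a smooth function on $\Sigma$. We use the coordinates
\[
(x,z)\longmapsto \exp_x\big(z\phi(x)N(x)\big)
\]
near $\Sigma$, and for small $\epsilon$ we write $T_{\epsilon\phi}$ for the tubular neighborhood $\Sigma\times[-\epsilon,\epsilon]$. Given $f:\Sigma\to[0,1]$ and a small exponent $\alpha>0$, put
\begin{equation}\label{level}
\Gamma_t=\Big\{(x,z)\in T_{\epsilon\phi}\;:\;\Big(1-\frac{|z|}{\epsilon}\Big)f(x)^\alpha=t\Big\},\qquad 0\le t\le1 .
\end{equation}
The slice $\Gamma_0$ is $\partial T_{\epsilon\phi}$ together with the vertical segments over the zeros of $f$, and $\Gamma_1$ is the set $\{f=1\}\subset\Sigma$. So we should take $f$ equal to $0$ where the necks are to appear, and equal to $1$ on the graph.

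To see why the necks are cheap, take a plane in $\mathbb{R}^3$ with $\phi=1$ and $f=|x|^2$. A slice then consists of the graphs of $\pm\epsilon\,(1-(r/|x|)^{2\alpha})$ over $\{|x|\geq r\}$. Each of these functions has Dirichlet integral $2\pi\alpha\epsilon^2$, whatever the radius $r$ of the neck. In general, writing $|\cdot|$ for two-dimensional Hausdorff measure, we have:

\begin{theorem}\label{cheap}
Let $f:\Sigma\to[0,1]$ be a smooth function whose level sets have zero area, and whose zero set is nonempty and consists of nondegenerate minima. For every $\eta>0$ there are $\alpha,\epsilon_0>0$ such that, for $0<\epsilon\le\epsilon_0$, the area $|\Gamma_t|$ is continuous in $t$ and
\[
|\Gamma_t|\le|\partial T_{\epsilon\phi}|+\eta\epsilon^2\qquad\text{for all }t\in[0,1].
\]
\end{theorem}

The surface $\Sigma$ need not be minimal here. When it is minimal and $\phi$ is an unstable direction, $|\partial T_{\epsilon\phi}|$ lies below $2|\Sigma|$ by a fixed multiple of $\epsilon^2$. This gives the catenoid estimate, which is stated in full as Theorem \ref{main}.

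\begin{remark}
The proof in \cite{KMN} expands the area of a normal graph to second order in Fermi coordinates, with a remainder that stays controlled as the gradient blows up. It then estimates the Jacobi form on a moving family of logarithmic cutoffs of $\phi$. Once the necks have a definite size, a second deformation with its own estimates retracts the surface to the graph. We need none of these three steps. The first order terms of the two sheets cancel by parity, which replaces the expansion. The second variation formula is applied only to $\phi$ itself. Finally, the family \eqref{level} reaches the graph by itself.
\end{remark}

\begin{remark}
Two ideas are retained from \cite{KMN}: necks are cheap because points have zero capacity, and a hole of definite size pays for all errors that vanish with $\epsilon$. Small powers are a familiar substitute for the logarithm in capacity arguments. Among later treatments, Carlotto--Franz--Schulz \cite{CFS} glue in explicit $\cosh$ profiles in the Euclidean ball and then retract. Bellettini \cite{B} obtains an analogous bound for the Allen--Cahn energy from one fixed cutoff, using a path in several stages. A remark in his introduction sketches how part of that path could be imitated by hypersurfaces.
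\end{remark}

Section 2 contains the complete proof. In Section 3 we check the equivariance that the applications require, and in Section 4 we pass to higher dimensions.

\section{Catenoid estimate}
\subsection{Statement in a $3$-manifold}
As in \cite{KMN}, a \emph{sweepout} is a family $\{\Lambda_t\}_{t\in[0,1]}$ of closed sets which is continuous in area and in the Hausdorff topology. For $0<t<1$ the slices must be closed smooth embedded surfaces varying smoothly with $t$, while each end is a $1$-complex, possibly together with a smooth surface. We call it a sweepout of $T$ if the union of its slices is $T$.

Let $P=\{p_1,\dots,p_k\}\subset\Sigma$ with $k\geq1$, and let $\mathcal G\subset\Sigma$ be a one-dimensional graph, in particular a compact set of zero area. We say that $\Sigma\setminus P$ \emph{retracts onto} $\mathcal G$ if $\mathcal G$ is a deformation retract of $\Sigma\setminus\bigcup_i B_i$ for some disjoint small open disks $B_i\ni p_i$. (In \cite{KMN} the retraction is also assumed to be smooth, and injective before the final time. We will not use this.)

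Denote by $L=\Delta+|A|^2+\operatorname{Ric}(N,N)$ the Jacobi operator of $\Sigma$.

\begin{theorem}[Catenoid estimate]\label{main}
Let $\Sigma\subset M^3$ be a closed connected orientable embedded minimal surface of genus $g$ with unit normal $N$. Let $\phi>0$ be a smooth function with
\[
\lambda:=\int_\Sigma\phi L\phi>0,
\]
and suppose that $\Sigma\setminus P$ retracts onto $\mathcal G$. For every $\tau\in(0,\lambda)$ there is $\epsilon_0>0$ such that, for $0<\epsilon\le\epsilon_0$, the set $T_{\epsilon\phi}$ has a sweepout $\{\Lambda_t\}_{t\in[0,1]}$ with the following properties:
\begin{enumerate}
\item for $0<t<1$, the slice $\Lambda_t$ is a smooth surface of genus $2g+k-1$, made of two copies of $\Sigma$ and $k$ necks;
\item $\Lambda_0=\partial T_{\epsilon\phi}\cup(P\times[-\epsilon,\epsilon])$;
\item $\Lambda_1=\mathcal G$;
\item $|\Lambda_t|\le2|\Sigma|-\tau\epsilon^2$ for all $t\in[0,1]$.
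\end{enumerate}
\end{theorem}

The hypothesis on $\phi$ holds for the first eigenfunction of $L$ when $\Sigma$ is unstable, and for $\phi=1$ when $M$ has positive Ricci curvature. These are the two cases of \cite[Theorem 2.4]{KMN}. By \eqref{second} below, (4) fails at $t=0$ if $\tau>\lambda$, so the threshold $\lambda$ is optimal.

\subsection{Areas of the level sets (proof of Theorem \ref{cheap})}
Let $0<\alpha\le\frac12$ and let $\epsilon$ be small. Constants $C$ depend on $M,\Sigma,\phi$ and $f$, but never on $\alpha$, $\epsilon$ or $t$. Up to a set of zero area, $\Gamma_t$ is the union of the two graphs $z=\pm\epsilon w_t(x)$ over $\Omega_t$, where
\[
w_t=1-tf^{-\alpha},\qquad \Omega_t=\{f^\alpha>t\}.
\]
Note that $0<w_t\le1$ on $\Omega_t$.

Since its zeros are nondegenerate, $f$ is comparable to the squared distance from its finite zero set. Hence
\begin{equation}\label{f}
|\nabla f|^2\le Cf,\qquad |\{f\le s\}|\le Cs\ \text{ for }s>0,\qquad \int_\Sigma f^{-1/2}\le C .
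\end{equation}
The last bound gives $\int_{\Omega_t}(1-w_t)\le Ct$. The first two, with Fubini's theorem, give for $t>0$
\begin{equation}\label{energy}
\begin{split}
\int_{\Omega_t}|\nabla w_t|^2&\le C\alpha^2t^2\int_{\Omega_t}f^{-1-2\alpha}
\le C\alpha^2t^2\int_{t^{1/\alpha}}^\infty\frac{|\{f\le s\}|}{s^{2+2\alpha}}\,ds\\
&\le C\alpha^2t^2\cdot\frac{t^{-2}}{2\alpha}\le C\alpha .
\end{split}
\end{equation}
For $t=0$ the left side vanishes.

Write the volume measure of $M$ as $\mu(x,z)\,dA(x)\,dz$. The graph $z=v(x)$ has area element $J(x,v,dv)\,dA$, where
\[
J(x,z,\xi)=\mu(x,z)\,|dz-\xi|,\qquad \xi\in T_x^*\Sigma,
\]
and the norm is that of $T^*M$ at $(x,z)$. We only need to know that $J$ is smooth, that $\partial_\xi J$ is bounded, and that $J(x,0,0)=1$. Put
\[
S(x,z,\xi)=J(x,z,\xi)+J(x,-z,-\xi),
\]
so that
\begin{equation}\label{area}
|\Gamma_t|=\int_{\Omega_t}S(x,\epsilon w_t,\epsilon\,dw_t),\qquad
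|\partial T_{\epsilon\phi}|=\int_\Sigma S(x,\epsilon,0).
\end{equation}
The function $S$ is even in $(z,\xi)$, so its first derivatives in these variables vanish at $(0,0)$. Therefore
\[
|\partial_zS(x,z,0)|\le C|z|,\qquad|\partial_\xi S(x,z,\xi)|\le C(|z|+|\xi|),
\]
where for $|\xi|\geq1$ we use that $\partial_\xi J$ is bounded. Integrating from $(\epsilon,0)$ to $(\epsilon w_t,0)$ and then to $(\epsilon w_t,\epsilon\,dw_t)$, we find
\[
S(x,\epsilon w_t,\epsilon\,dw_t)\le S(x,\epsilon,0)+C\epsilon^2\big(1-w_t+|\nabla w_t|+|\nabla w_t|^2\big).
\]
Now integrate over $\Omega_t$, using \eqref{energy} and the Cauchy--Schwarz inequality. Since $S(x,\epsilon,0)\geq1$ for small $\epsilon$, we get
\begin{equation}\label{key}
|\Gamma_t|\le|\partial T_{\epsilon\phi}|-|\{f^\alpha\le t\}|+C\epsilon^2\big(t+\sqrt\alpha\big)\qquad\text{for all }t\in[0,1].
\end{equation}

With this last $C$, fix $\alpha$ so that $2C\sqrt\alpha\le\eta$. The set $\{f^\alpha\le\sqrt\alpha\}$ has positive area because $f$ has a zero, and we choose $\epsilon_0$ so that this area is at least $2C\epsilon_0^2$. If $t\le\sqrt\alpha$, the last term of \eqref{key} is at most $\eta\epsilon^2$. If $t\geq\sqrt\alpha$, it is at most $|\{f^\alpha\le t\}|$. This proves the area bound.

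Finally, extend the first integrand in \eqref{area} by zero outside $\Omega_t$. It is continuous at $t=t_0$ whenever $f(x)^\alpha\neq t_0$, hence for almost every $x$. On $\Omega_t$ it is at most $C(1+|\nabla w_t|)$, so it is bounded in $L^2(\Sigma)$ by \eqref{energy}. Vitali's convergence theorem shows that $|\Gamma_t|$ is continuous on $[0,1]$.\qed

\subsection{The choice of $f$}
In examples a suitable $f$ can often be written down (see Section 3). In general it is provided by the following lemma.

\begin{lemma}\label{function}
In the setting of Theorem \ref{main} there is a smooth function $f:\Sigma\to[0,1]$ such that
\begin{enumerate}
\item[(a)] $f^{-1}(0)=P$, $f^{-1}(1)=\mathcal G$, and each $p_i$ is a nondegenerate minimum;
\item[(b)] every $s\in(0,1)$ is a regular value, and $\{f\le s\}$ is a union of $k$ disjoint closed disks.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=\bigcup_iB_i$. For compact sets $K'\subset K$ in an oriented surface $\Sigma$, Poincar\'e--Lefschetz duality \cite[Theorem VI.8.3]{Br} states that $H_j(\Sigma\setminus K',\Sigma\setminus K)\cong\check H^{2-j}(K,K')$. Since $\mathcal G$ is a deformation retract of $\Sigma\setminus B$, it follows that $H_*(\Sigma\setminus\mathcal G,B)=0$. Thus each component of $\Sigma\setminus\mathcal G$ contains exactly one $B_i$ and has $H_1=0$. A noncompact surface has free fundamental group, so each component is simply connected, and by uniformization it is diffeomorphic to $\mathbb R^2$. Choose such a coordinate $y$ on each component, with $y(p_i)=0$.

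Let $\beta(y)=\exp\big(-|y|^2/(1-|y|^2)\big)$ for $|y|<1$, and $\beta(y)=0$ otherwise. For $j\geq1$ let $\beta_j$ equal $\beta(y/j)$ on every component and $0$ on $\mathcal G$. This is a smooth function on $\Sigma$. Choose $c_j>0$ with $\sum c_j=1$ and $\sum c_j\|\beta_j\|_{C^j}<\infty$, and set $f=1-\sum c_j\beta_j$. Then $f$ is smooth and equals $1$ on $\mathcal G$. On each component it is a function of $|y|$ that increases from $0$ towards $1$. Its radial derivative is positive for $y\neq0$, and its Hessian at $y=0$ is positive definite.
\end{proof}

\subsection{Proof of the catenoid estimate (Theorem \ref{main})}
Take $f$ from Lemma \ref{function} and apply Theorem \ref{cheap} with $\eta=(\lambda-\tau)/2$. The second variation formula gives
\begin{equation}\label{second}
|\partial T_{\epsilon\phi}|=2|\Sigma|-\lambda\epsilon^2+O(\epsilon^3).
\end{equation}
So for all small $\epsilon$ and all $t\in[0,1]$,
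\begin{equation}\label{room}
|\Gamma_t|\le2|\Sigma|-\tau\epsilon^2-\epsilon^3 .
\end{equation}
The ends $\Gamma_0$ and $\Gamma_1$ are the sets required in (2) and (3).

We check Hausdorff continuity. The function $F=(1-|z|/\epsilon)f^\alpha$ is continuous on the compact set $T_{\epsilon\phi}$, so limits of points of $\Gamma_t$ as $t\to t_0$ lie in $\Gamma_{t_0}$. Conversely, each factor of $F$ can be increased by a small move unless it equals $1$, and decreased unless it equals $0$. So $F$ has no local maximum below the level $1$ and no local minimum above the level $0$. Hence every connected neighborhood of a point of $\Gamma_{t_0}$ meets $\Gamma_t$ for all $t\in[0,1]$ near $t_0$.

It remains to round the crease of $\Gamma_t$ along $\{z=0\}$. For $0<t<1$ and $0\le\sigma<1-t$ let
\[
\Gamma_{t,\sigma}=\Big\{\big(1-\sqrt{z^2/\epsilon^2+\sigma^2}\,\big)f(x)^\alpha=t\Big\}\subset T_{\epsilon\phi},
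\]
so that $\Gamma_{t,0}=\Gamma_t$. For $\sigma>0$ this is a compact regular level set. Indeed, the $z$-derivative of the defining function is nonzero where $z\neq0$, while at $z=0$ we have $f^\alpha=t/(1-\sigma)\in(0,1)$ and so $df\neq0$. Thus $\Gamma_{t,\sigma}$ is a smooth embedded surface depending smoothly on $(t,\sigma)$. It is the double of $\{f^\alpha\geq t/(1-\sigma)\}$, which is $\Sigma$ with $k$ disks removed, so its genus is $2g+k-1$.

As $(t,\sigma)\to(t_0,0)$ with $0<t_0<1$, these surfaces converge smoothly to $\Gamma_{t_0}$ away from the crease. Near the crease we can use $u=f^\alpha$ as one of the coordinates on $\Sigma$. There $\Gamma_{t,\sigma}$ is the graph
\[
u=t\big/\big(1-\sqrt{z^2/\epsilon^2+\sigma^2}\,\big).
\]
These functions converge uniformly, and their slopes are bounded and converge for $z\neq0$. Hence $\Gamma_{t,\sigma}\to\Gamma_{t_0}$ in area and in Hausdorff distance. By a partition of unity on $(0,1)$ we may therefore choose a smooth function $0<\sigma(t)<t(1-t)$ so that
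\[
\Lambda_t:=\Gamma_{t,\sigma(t)}
\]
differs from $\Gamma_t$ by at most $\epsilon^3t(1-t)$ in both senses.

Set $\Lambda_0=\Gamma_0$ and $\Lambda_1=\Gamma_1$. Then $\{\Lambda_t\}$ is a sweepout satisfying (1)--(3), and (4) follows from \eqref{room}. Since $\sigma(t)\to0$ at both ends, the intermediate value theorem shows that every point with $0<F<1$ lies on some $\Lambda_t$. So the slices fill $T_{\epsilon\phi}$.\qed

\section{Applications and equivariance}
The catenoid estimate is applied in \cite[Section 3]{KMN} to three problems: minimal Heegaard surfaces in positive Ricci curvature, the orientability of the surface realizing the width, and doublings of the Clifford torus. We do not repeat the min-max arguments, which are unchanged. They need the sweepout to be invariant under a finite group, so we verify that ours can be chosen invariant.

\begin{proposition}
In Theorem \ref{main}, let $H$ be a finite group of isometries of $M$ preserving $\Sigma$, $\phi$, $P$ and $\mathcal G$, and possibly exchanging the sides of $\Sigma$. Then every $\Lambda_t$ can be taken to be $H$-invariant.
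\end{proposition}

\begin{proof}
An element $h\in H$ acts by $(x,z)\mapsto(hx,\pm z)$. It is therefore enough to make $f$ invariant, and for this it is enough to make $|y|$ invariant in the proof of Lemma \ref{function}. Pick one component of $\Sigma\setminus\mathcal G$ in each $H$-orbit. Take a conformal map $\zeta$ from it onto $\mathbb C$ or the unit disk, with $\zeta(p_i)=0$. The stabilizer of the component fixes $p_i$ and acts by conformal or anticonformal maps of finite order, so it preserves $|\zeta|$. Let $y=\zeta$ in the first case and $y=\zeta/\sqrt{1-|\zeta|^2}$ in the second, and carry $y$ to the other components by elements of $H$.
\end{proof}

\begin{remark}
On the Clifford torus, with angular coordinates $(\theta_1,\theta_2)$, one can simply take
\[
f=1-\sin^2(m\theta_1/2)\,\sin^2(m\theta_2/2).
\]
This function equals $1$ on an $m\times m$ grid and vanishes at the centers of the $m^2$ squares. It is invariant under the translations of the grid and under the exchange of $\theta_1$ and $\theta_2$. The resulting slices have genus $m^2+1$ and area less than $4\pi^2$, as the doubling construction requires.
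\end{remark}

\section{Higher dimensional case}
For hypersurfaces of dimension $n\geq3$, a separate construction with cylindrical necks is used in \cite[Section 4]{KMN}. The family \eqref{level} covers this case as well. In this section $|\cdot|$ denotes $n$-dimensional Hausdorff measure.

\begin{theorem}
Let $n\geq2$, let $\Sigma^n\subset M^{n+1}$ be a closed connected two-sided embedded minimal hypersurface, and let $\phi>0$ be smooth with $\lambda=\int_\Sigma\phi L\phi>0$. Let $\mathcal G$ be the $(n-1)$-skeleton of a smooth triangulation of $\Sigma$, and let $P$ consist of one interior point of each $n$-simplex. Then for $0<\tau<\lambda$ and all small $\epsilon$ there is a family $\{\Lambda_t\}_{t\in[0,1]}$ filling $T_{\epsilon\phi}$, continuous in area and in the Hausdorff topology, which satisfies (2)--(4) of Theorem \ref{main}. For $0<t<1$ its slices are smoothly varying closed embedded hypersurfaces.
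\end{theorem}

\begin{proof}
The components of $\Sigma\setminus\mathcal G$ are open simplices, hence diffeomorphic to $\mathbb R^n$. The second paragraph of the proof of Lemma \ref{function} then provides $f$. Apart from the computation of the genus, the rest of Section 2 uses the dimension only through \eqref{f}, which holds for every $n\geq2$.
\end{proof}

Suppose that $\Sigma\subset M$ is the lift to a double cover of a one-sided minimal hypersurface $\Sigma'$ in a manifold of positive Ricci curvature. We take $\phi=1$ and lift the triangulation and the coordinates $y$ from $\Sigma'$. The slices are then invariant under the deck transformation. They descend to a family filling the $\epsilon$-neighborhood of $\Sigma'$, with areas at most $2|\Sigma'|-\tau\epsilon^2/2$. This is the local construction needed in \cite{KMN} to show that $2\Sigma'$ does not realize the width.

\end{document}
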